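\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{E}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\ah}{\widehat{\alpha}}

\title{An Elementary Proof of the Asymptotic Theory for Estimating the Pareto Exponent from Top Income Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Toda and Wang that the minimum distance estimator of the Pareto exponent based on top income shares is consistent and asymptotically normal, and is efficient in its class when the weights are continuously updated. The proof replaces each income group by a bounded layer of individual income. The layers deliver the normal limit, the variance matrix, and its positive definiteness. Identification follows from a rescaling, and one first-order condition covers both weighting schemes. The only limit theorems needed are the classical ones for sample means.
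\end{abstract}

\section{Introduction}

Since \cite{Pareto1897}, the fraction of people with income above a high level $y$ has been modeled as a multiple of $y^{-\alpha}$.\footnote{\cite{Gabaix2009} surveys power laws in economics.} The Pareto exponent $\alpha$ measures inequality among top earners and enters the formula for the optimal top tax rate \citep{Saez2001}. With individual records it can be estimated by maximum likelihood \citep{Hill1975}. Long historical series such as those of \cite{PikettySaez2003}, however, report the income shares of a few top percentile groups.

For such data, \cite{TodaWang2021} propose matching ratios of group incomes to their population values by minimum distance \citep{Chiang1956,Ferguson1958}, a method that \cite{LeeSasakiTodaWang2022} apply to a century of U.S.\ tax tabulations. Their main theorem says that the estimator is asymptotically normal with an explicit variance, which continuous updating of the weights minimizes. Their proof, the only one we have found, starts from the limit theorem of \cite{Stigler1974} for linear functions of order statistics. It evaluates the resulting double integrals, proves by integration by parts that they form a positive definite matrix, obtains identification from Cauchy's mean value theorem, and finishes with two theorems of \cite{NeweyMcFadden1994} on extremum estimators.

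In this paper, we prove the theorem without any of these steps. Between two consecutive population quantiles, call the part of a person's income that falls in this range a \emph{layer}. Up to a constant and a negligible error, the total income of a percentile group is the sum of the corresponding layers of all people in the sample. Layers are bounded and independent across people, so the ordinary central limit theorem applies however heavy the tail is. A higher layer is positive only when every lower layer is full, which gives the covariances. Only one layer moves at a time as income rises, which gives positive definiteness.

Several ingredients are known. Approximating a trimmed sum by a sum of Winsorized observations is a standard device; see \cite{Stigler1973} for the limit distribution and \cite{GribkovaHelmers2006} for refinements. The closest work is \cite{WeiZitikis2023} and \cite{GribkovaWangZitikis2025}, who give short proofs of asymptotic normality for integrated quantiles. Inequality \eqref{eq:gap} below is a discrete form of Corollary 3.1 of \cite{WeiZitikis2023}, and we bound its right-hand side as they do. Moments and covariances of layers are familiar in reinsurance \citep{Halliwell2012}. Solving a linearized first-order condition is the textbook route to asymptotic normality, and \cite{DonaldNewey2000} write that condition as an orthogonality relation for the continuously updated estimator of \cite{HansenHeatonYaron1996}. Our contribution is a proof of the whole theorem in which the layers also dispose of the variance analysis, identification needs only a rescaling, and both estimators are handled together. We prove everything we use, apart from the law of large numbers, the central limit theorem for i.i.d.\ vectors, and the elementary rules for stochastic convergence.

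\section{Sums of order statistics}\label{sec:order}

This section finds the joint limit distribution of the incomes of the percentile groups. Fix $K\ge 2$ and percentiles $0<p_1<\dots<p_{K+1}\le 1$. For $\alpha>0$ and $c>0$, put $\xi=1/\alpha$ and
\begin{equation}
t_k=cp_k^{-\xi},\qquad \mu_k=c\int_{p_k}^{p_{k+1}}u^{-\xi}\diff u,\qquad \nu_k=c^2\int_{p_k}^{p_{k+1}}u^{-2\xi}\diff u. \label{eq:def}
\end{equation}
The thresholds satisfy $t_1>\dots>t_{K+1}\ge c$. Let $Y_1,\dots,Y_n$ be i.i.d.\ copies of a positive random variable $Y$ such that
\begin{equation}
P(Y>y)=\min\{1,(y/c)^{-\alpha}\}\quad\text{on an open interval containing $[t_{K+1},t_1]$.}\label{eq:Pareto}
\end{equation}
In particular, $P(Y>t_k)=p_k$. Condition \eqref{eq:Pareto} includes the exact Pareto distribution with $\alpha>1$, which is the formal assumption of \cite{TodaWang2021}.

Sort the sample as $Y_{(1)}\ge\dots\ge Y_{(n)}$, let $m_k=\lfloor np_k\rfloor$, and take $n$ so large that $1\le m_1<\dots<m_{K+1}$. Writing $x_+=\max\{x,0\}$, define the income of group $k$ (divided by $n$) and the $k$-th layer of $Y$ by
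$$\bar{Y}_k=\frac1n\sum_{i=m_k+1}^{m_{k+1}}Y_{(i)},\qquad X_k=(Y-t_{k+1})_+-(Y-t_k)_+,\qquad k=1,\dots,K.$$
Thus $X_k$ equals $0$ for $Y\le t_{k+1}$, rises with slope one up to $Y=t_k$, and then stays at $t_k-t_{k+1}$. Collect these quantities into $K$-vectors $\bar{Y}$, $X$, and $\mu$, and let $\bar{X}$ be the average of the layer vectors of $Y_1,\dots,Y_n$. The next lemma removes the order statistics from the problem.

\begin{lem}\label{lem:layer}
$\bar{Y}=(1-\xi)\mu+\bar{X}+o_p(n^{-1/2})$.
\end{lem}

\begin{proof}
Fix $k\le K+1$ and write $(p,t,m)=(p_k,t_k,m_k)$. Let $N(y)$ be the number of observations exceeding $y$, so that $\sum_{i=1}^n(Y_i-t)_+=\sum_{i=1}^{N(t)}(Y_{(i)}-t)$. Then
\begin{equation}
\left|\sum_{i=1}^m(Y_{(i)}-t)-\sum_{i=1}^n(Y_i-t)_+\right|\le |N(t)-m|\,|Y_{(m)}-t|,\label{eq:gap}
\end{equation}
because the two sums differ by $|N(t)-m|$ terms, and in each of them $Y_{(i)}$ lies between $t$ and $Y_{(m)}$.

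The right-hand side of \eqref{eq:gap} is $o_p(\sqrt{n})$. If $p=1$, it vanishes because $N(t)=n=m$ almost surely. If $p<1$, then $N(t)-m=O_p(\sqrt{n})$ because $N(t)$ is binomial with parameters $(n,p)$. Also $Y_{(m)}\pto t$: for $\epsilon>0$ we have $P(Y>t+\epsilon)<p<P(Y>t-\epsilon)$, so by the law of large numbers $N(t+\epsilon)<m\le N(t-\epsilon)$, and hence $|Y_{(m)}-t|\le\epsilon$, with probability tending to one.

Since $|m_k/n-p_k|\le 1/n$, dividing \eqref{eq:gap} by $n$ gives
$$\frac1n\sum_{i=1}^{m_k}Y_{(i)}=p_kt_k+\frac1n\sum_{i=1}^n(Y_i-t_k)_++o_p(n^{-1/2}).$$
Subtract this from the same equation for $k+1$, and use $p_{k+1}t_{k+1}-p_kt_k=(1-\xi)\mu_k$.
\end{proof}

It remains to know the first two moments of the layers. Proofs not given in the text are in Appendix \ref{sec:proofs}.

\begin{lem}\label{lem:moments}
We have $\E X=\xi\mu$. The variance matrix $\Sigma$ of $X$ is positive definite, with entries
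\begin{equation}
\Sigma_{jk}=\Sigma_{kj}=\begin{cases}
2\xi(\nu_k-t_{k+1}\mu_k)-\xi^2\mu_k^2, & (j=k)\\
\xi\mu_j(t_k-t_{k+1}-\xi\mu_k). & (j<k)
\end{cases}\label{eq:Sigma}
\end{equation}
\end{lem}

This is the matrix $\Sigma$ of \cite{TodaWang2021}.\footnote{Let $\xi<1$ and $(p,q)=(p_k,p_{k+1})$. Their off-diagonal entries result from substituting $t_k=cp_k^{-\xi}$ and $\mu_k=c(q^{1-\xi}-p^{1-\xi})/(1-\xi)$, and likewise for $\mu_j$. On the diagonal, $(1-2\xi)\nu_k=c^2(q^{1-2\xi}-p^{1-2\xi})$ gives $(1-\xi)(\nu_k-t_{k+1}\mu_k)=\xi\nu_k+c^2p^{1-\xi}(q^{-\xi}-p^{-\xi})$. Hence
$$\Sigma_{kk}=\frac{2c^2\xi^2}{1-\xi}\left(\int_p^qu^{-2\xi}\diff u+p^{1-\xi}\frac{q^{-\xi}-p^{-\xi}}{\xi}-\frac{(q^{1-\xi}-p^{1-\xi})^2}{2-2\xi}\right),$$
which is their $\sigma^2(p,q)$.} By the two lemmas and the central limit theorem for the bounded vector $X$,
\begin{equation}
\sqrt{n}(\bar{Y}-\mu)=\sqrt{n}(\bar{X}-\E X)+o_p(1)\dto N(0,\Sigma).\label{eq:CLT}
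\end{equation}

\section{Minimum distance estimator}\label{sec:MD}

The researcher observes only the top shares $S_k=\sum_{i=1}^{m_k}Y_{(i)}/\sum_{i=1}^nY_i$ for $k=1,\dots,K+1$. The normalized shares and their population counterparts are the $(K-1)$-vectors $\bar{s}$ and $r$ with entries
$$\bar{s}_k=\frac{S_{k+1}-S_k}{S_{K+1}-S_K}=\frac{\bar{Y}_k}{\bar{Y}_K},\qquad r_k=\frac{\mu_k}{\mu_K}.$$

\subsection{Asymptotic theory}

Put $H=\begin{bmatrix}I_{K-1}&-r\end{bmatrix}/\mu_K$ and $\Omega=H\Sigma H^\top$. Throughout, a prime denotes a derivative with respect to $\alpha$.

\begin{prop}\label{prop:shares}
The vector $r=r(\alpha)$ and the matrix $\Omega=\Omega(\alpha)$ do not depend on $c$ and are smooth in $\alpha>0$, and $\Omega(\alpha)$ is positive definite. Under \eqref{eq:Pareto},
$$\sqrt{n}(\bar{s}-r(\alpha))\dto N(0,\Omega(\alpha)).$$
\end{prop}

\begin{prop}[Identification]\label{prop:id}
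$r_k'(\alpha)<0$ for all $\alpha>0$ and $k\le K-1$. In particular, $r$ is one-to-one and $r'$ never vanishes.
\end{prop}

From now on, \eqref{eq:Pareto} holds with true exponent $\alpha_0$, which belongs to a compact set $A\subset(0,\infty)$. Let $\ah$ be any measurable minimizer over $A$ of
$$G_n(\alpha)=(\bar{s}-r(\alpha))^\top W_n(\alpha)(\bar{s}-r(\alpha)),$$
where the weighting matrix is of either of the following types.
\begin{enumerate}
\item[(i)] \emph{Classical minimum distance} (CMD): $W_n(\alpha)=\widehat{W}$ is symmetric, positive definite, and free of $\alpha$, and $\widehat{W}\pto W$ for a positive definite matrix $W$.
\item[(ii)] \emph{Continuously updated minimum distance} (CUMDE): $W_n(\alpha)=\Omega(\alpha)^{-1}$. In this case we put $W=\Omega(\alpha_0)^{-1}$.
\end{enumerate}

\begin{thm}[Consistency]\label{thm:cons}
In both cases, $\ah\pto\alpha_0$.
\end{thm}

\begin{proof}
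Let $\lambda_n$ be the minimum over $\alpha\in A$ of the smallest eigenvalue of $W_n(\alpha)$. In case (i) it has a positive probability limit, and in case (ii) it is a positive constant by compactness. By Proposition \ref{prop:shares}, $\bar{s}\pto r(\alpha_0)$, so
$$\lambda_n\|\bar{s}-r(\ah)\|^2\le G_n(\ah)\le G_n(\alpha_0)\pto 0.$$
Hence $r(\ah)\pto r(\alpha_0)$. Since $r_1$ is strictly decreasing, $\ah\pto\alpha_0$.
\end{proof}

\begin{thm}[Asymptotic normality]\label{thm:normal}
Suppose that $\alpha_0$ is an interior point of $A$, and write $R=r'(\alpha_0)$ and $\Omega=\Omega(\alpha_0)$. In both cases,
$$\sqrt{n}(\ah-\alpha_0)\dto N(0,V),\qquad V=\frac{R^\top W\Omega WR}{(R^\top WR)^2}.$$
\end{thm}

\begin{proof}
Let $e=\bar{s}-r(\ah)$, and let $D=(r(\ah)-r(\alpha_0))/(\ah-\alpha_0)$, with $D=R$ if $\ah=\alpha_0$. Then
\begin{equation}
e=\bar{s}-r(\alpha_0)-D(\ah-\alpha_0).\label{eq:resid}
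\end{equation}
By Theorem \ref{thm:cons}, $e\pto 0$ and $D\pto R$, and with probability tending to one $\ah$ is interior to $A$. On this event $G_n'(\ah)=0$, which reads
$$b^\top e=0,\qquad\text{where}\quad b=W_n(\ah)r'(\ah)-\tfrac12W_n'(\ah)e.$$
Since $W_n'$ is zero in case (i) and a fixed continuous function in case (ii), we have $b\pto WR$. Hence $b^\top D\pto R^\top WR$, which is positive by Proposition \ref{prop:id}. Multiplying \eqref{eq:resid} by $b^\top$ shows that, with probability tending to one,
\begin{equation}
\sqrt{n}(\ah-\alpha_0)=\frac{b^\top\sqrt{n}(\bar{s}-r(\alpha_0))}{b^\top D}.\label{eq:linear}
\end{equation}
Proposition \ref{prop:shares} and Slutsky's lemma complete the proof.
\end{proof}

\begin{cor}[Efficiency]\label{cor:eff}
In Theorem \ref{thm:normal}, $V\ge(R^\top\Omega^{-1}R)^{-1}$, with equality if $W=\Omega^{-1}$. Thus the CUMDE satisfies
$$\sqrt{n}(\ah-\alpha_0)\dto N(0,(R^\top\Omega^{-1}R)^{-1}),$$
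and no CMD estimator has a smaller asymptotic variance.
\end{cor}

\begin{proof}
The Cauchy--Schwarz inequality for $\Omega^{1/2}WR$ and $\Omega^{-1/2}R$ gives $(R^\top WR)^2\le(R^\top W\Omega WR)(R^\top\Omega^{-1}R)$. The two vectors coincide if $W=\Omega^{-1}$.
\end{proof}

This completes the main theorem. Equations \eqref{eq:resid} and \eqref{eq:linear} also yield the two tests that \cite{TodaWang2021} state without proof.

\begin{prop}[Likelihood ratio and specification tests]\label{prop:tests}
In Theorem \ref{thm:normal}, suppose that $W=\Omega^{-1}$. Then $n(G_n(\alpha_0)-G_n(\ah))\dto\chi^2(1)$, whereas $n(G_n(\alpha)-G_n(\ah))\pto\infty$ for each $\alpha\in A$ other than $\alpha_0$. If $K\ge 3$, then $nG_n(\ah)\dto\chi^2(K-2)$.
\end{prop}

\subsection{Discussion}

Table \ref{t:compare} sets the two proofs side by side. One could shorten the original by citing a modern limit theorem for integrated quantiles in place of \cite{Stigler1974}, but that would affect only the first row. The next two rows become short because $\Sigma$ is treated as the variance of a concrete random vector and never as a double integral.

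\begin{table}[!htb]
\centering
\caption{What each step requires.}\label{t:compare}
\small
\begin{tabular}{lll}
\toprule
Step & \cite{TodaWang2021} & This paper\\
\midrule
Joint normality & Stigler's theorem & Inequality \eqref{eq:gap}, i.i.d.\ CLT\\
Entries of $\Sigma$ & Double integrals & Two moments of a layer\\
$\Sigma$ positive definite & Integration by parts & One layer moves at a time\\
Identification & Cauchy's mean value theorem & Rescaling by $p_K$\\
Consistency, normality & Extremum estimator theorems & One inequality, one identity\\
Continuous updating & Appeal to standard results & The same two arguments\\
\bottomrule
\end{tabular}
\end{table}

The shorter proof costs no generality. It allows $p_{K+1}=1$, needs no moment of $Y$, and covers every $\alpha_0>0$. It also makes precise the remark of \cite{TodaWang2021} that only the tail needs to be Pareto: by \eqref{eq:Pareto}, the distribution is unrestricted outside a neighborhood of $[t_{K+1},t_1]$. As in their paper, the percentiles are fixed as $n\to\infty$, and the theory does not address the bias that arises when the power law is only approximate on this range.

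\section{Conclusion}

The income of a percentile group behaves like a sum of independent bounded layers. Working with these layers throughout reduces the asymptotic theory of the Toda--Wang estimator to the classical central limit theorem and one-variable calculus. The estimator and its variance are unchanged, so existing implementations apply as they stand.

\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[\bf Proof of Lemma \ref{lem:moments}]
For $\ell=1,2$, the tail formula for moments and the substitution $y=cu^{-\xi}$, under which $P(Y>y)=u$, give
$$\E X_k^\ell=\ell\int_{t_{k+1}}^{t_k}(y-t_{k+1})^{\ell-1}P(Y>y)\diff y=\ell\xi\int_{p_k}^{p_{k+1}}(cu^{-\xi}-t_{k+1})^{\ell-1}cu^{-\xi}\diff u.$$
Thus $\E X_k=\xi\mu_k$ and $\E X_k^2=2\xi(\nu_k-t_{k+1}\mu_k)$. If $j<k$ and $X_j>0$, then $Y>t_{j+1}\ge t_k$, so layer $k$ is full. Hence $X_jX_k=(t_k-t_{k+1})X_j$, and \eqref{eq:Sigma} follows.

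If $z^\top\Sigma z=0$, then $z^\top X$ is almost surely constant. On the event $t_{k+1}<Y<t_k$, which has positive probability and on which $Y$ has a density, $z^\top X$ equals $z_kY$ plus a constant. Therefore $z_k=0$ for every $k$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:shares}]
By \eqref{eq:def} and \eqref{eq:Sigma}, $\mu/c$ and $\Sigma/c^2$ are free of $c$ and smooth in $\alpha$, so the same holds for $r$ and $\Omega$. For every $\alpha>0$, Lemma \ref{lem:moments} applied to the exact Pareto distribution shows that $\Sigma$ is positive definite. So is $\Omega$, because $H$ has full row rank. Finally, $H\mu=0$ and $H\bar{Y}=(\bar{Y}_K/\mu_K)(\bar{s}-r)$, so by \eqref{eq:CLT},
\[
\sqrt{n}(\bar{s}-r)=\frac{\mu_K}{\bar{Y}_K}H\sqrt{n}(\bar{Y}-\mu)\dto N(0,H\Sigma H^\top).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:id}]
Multiplying $\mu_k$ and $\mu_K$ by $p_K^\xi/c$ gives
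$$r_k=\int_{p_k}^{p_{k+1}}(p_K/u)^\xi\diff u\bigg/\int_{p_K}^{p_{K+1}}(p_K/u)^\xi\diff u.$$
Apart from endpoints, the base $p_K/u$ exceeds $1$ in the numerator and is less than $1$ in the denominator. So the numerator has a positive derivative in $\xi$ and the denominator a negative one. Both integrals are positive, so $r_k$ has a positive derivative in $\xi$, and hence a negative one in $\alpha=1/\xi$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:tests}]
Let $Z_n=\sqrt{n}\,\Omega^{-1/2}(\bar{s}-r(\alpha_0))\dto N(0,I_{K-1})$, and let $\Pi$ be the orthogonal projection onto the line spanned by $\Omega^{-1/2}R$. Substituting \eqref{eq:linear} into \eqref{eq:resid} and using $b\pto\Omega^{-1}R$ and $D\pto R$, we get $\sqrt{n}\,\Omega^{-1/2}e=(I-\Pi)Z_n+o_p(1)$. Both $W_n(\alpha_0)$ and $W_n(\ah)$ converge in probability to $\Omega^{-1}$, so
$$nG_n(\ah)=\|(I-\Pi)Z_n\|^2+o_p(1),\qquad n(G_n(\alpha_0)-G_n(\ah))=\|\Pi Z_n\|^2+o_p(1).$$
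The two projections have ranks $K-2$ and $1$, which gives the chi-square limits. If $\alpha\ne\alpha_0$, then $G_n(\alpha)$ has a positive probability limit by Proposition \ref{prop:id}, while $G_n(\ah)\pto 0$.
\end{proof}

\end{document}
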